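\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Two-type logistic branching processes at large carrying capacity:\\ short proofs of the limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\va}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Dai Pra and Kern showed that the type frequency in a two-type logistic branching process converges to a Gillespie--Wright--Fisher diffusion as the carrying capacity grows. Their proof rests on Katzenberger's theory of equations forced onto a manifold. We derive the result from two one-dimensional Taylor expansions, using no moment beyond the second. We also give short proofs of their two accompanying theorems. One supermartingale controls the growth phase, and an estimate for a single reproduction event gives the convergence of the lineage counting process, in total variation.
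\end{abstract}

\section{Introduction}

A logistic branching process grows like a supercritical branching process while it is small, and is then held near a carrying capacity $K$ by competition. Dai Pra and Kern \cite{DPK25} studied a version with two types that reproduce according to different laws. Their central theorem says that, on the time scale $K$, the type frequency converges to a diffusion of the kind found by Gillespie \cite{Gil74}; see also \cite{PQP10,GMP20} for related models. Two further theorems describe the families formed during the growth phase and the Ancestral Selection Graph (ASG) of \cite{KN97} at carrying capacity. We prove all three by elementary arguments, without using any result of \cite{DPK25}.

For the frequency process, the proof in \cite{DPK25} adapts Katzenberger's theorem \cite{Kat91} to Markov processes, checks its hypotheses with the help of a moment of order $2+\eta$, and projects a two-dimensional generator onto a line. We return to the older scheme of treating first the population size and then the frequency, as in \cite{KW23,For25}. In the neutral case, Forien \cite{For25} carried this out under a $(2+\eta)$-moment assumption, and Andr\'e, Foutel-Rodier and Schertzer \cite{AFS25} obtained concentration of the size with second moments only. Neither the scheme nor the fact that competition gives the frequency no drift is new. Our point is that both steps take only a few lines, even when the types have different variances. The fourth power of the relative deviation of the size from $K$ has drift at most $o(1)$, so Dynkin's formula confines the size to $K+o(K)$. In that range, the generator of the frequency converges uniformly.

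For the growth phase, \cite{DPK25} follow Cheek \cite{Che22}. They bound the fluctuations of a family's frequency by a time integral of the inverse population size, whose mean is then estimated through a nonlinear differential inequality. We keep Cheek's coupling and the observation that the fluctuations are driven by the inverse size, but replace the two estimates by one supermartingale.

For the ASG, we use the coupling of offspring laws of \cite{GKP23} and the graph of \cite{DPK25}. In place of their auxiliary backward chain, we average over all samples and let time run forward. This viewpoint comes from tree-valued resampling dynamics \cite{GPW13}. The closest work is \cite{AFS25}, where neutral genealogies are decomposed at their last branch point by spinal methods; see \cite{GN25} for a lookdown approach. Here we need neither a change of measure nor a tightness argument. We only show that, across one event, the potential parents of a uniform sample are again almost a uniform sample. As in \cite{DPK25}, the offspring laws must be ordered for this part, and the question raised there of a genealogical interpretation for unequal variances is not addressed.

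Section~\ref{sec:model} contains the model and the statements, and Section~\ref{sec:growth} treats the growth phase. Section~\ref{sec:tools} recalls three textbook facts. The diffusion limit is proved in Section~\ref{sec:forward}, which can be read without Section~\ref{sec:growth}, and the ASG is studied in Section~\ref{sec:backward}.

\section{Model and main results}\label{sec:model}

Individuals have type $+$ or $-$. Let $\mu_K^\pm$ be finite measures on $\N_0$, and let $\m>0$ and $\theta^\pm\geq0$. When the population has size $n$, an individual of type $\pm$ is replaced by $i\geq 0$ children of its own type at rate
\[
\lambda^\pm(i):=\mu_K^\pm(i)+\m\frac nK\1_{\{i=0\}},
\]
and it switches type at rate $\theta^\pm/K$. We write $N_K^\pm(t)$ for the numbers of individuals of each type and $N_K(t)$ for their sum. Our standing assumptions are those of \cite{DPK25}: for some $\s^\pm\in\R$ and finite measures $\mu_\infty^\pm$ with $\sum_i(i-1)\mu_\infty^\pm(i)=\m$,
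\begin{gather*}
\m_K^\pm:=\sum_i(i-1)\mu_K^\pm(i)=\m+\frac{\s^\pm}K+o\Big(\frac1K\Big),\qquad
\sum_i|\mu_K^\pm(i)-\mu_\infty^\pm(i)|\to0,\\
\sum_i(i-1)^2\mu_K^\pm(i)\to\sum_i(i-1)^2\mu_\infty^\pm(i)=:\va^\pm\in(0,\infty).
\end{gather*}
We discard the finitely many $K$ for which a second moment is infinite. Subtracting the terms $i\leq M$ from the last limit shows that
\begin{equation}\label{eq:UI}
\lim_{M\to\infty}\limsup_{K\to\infty}\sum_{i>M}i^2\mu_K^\pm(i)=0.
\end{equation}
For $K=\infty$ there is no competition or mutation, and the two types form independent branching processes.

One identity is used in both phases. Suppose that a fraction $f$ of $n\geq2$ individuals carries a heritable mark. Let an individual be replaced by $i$ children, and let $\chi\in\{0,1\}$ indicate whether it was marked. Then $f$ changes by
\begin{equation}\label{eq:jump}
\frac{nf+\chi(i-1)}{n+i-1}-f=(\chi-f)\,r_i,\qquad\text{where}\quad r_i:=\frac{i-1}{n+i-1}.
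\end{equation}
Note that
\begin{equation}\label{eq:r}
nr_i=(i-1)(1-r_i)\qquad\text{and}\qquad |r_i|\leq1\wedge\frac{2|i-1|}n.
\end{equation}

For the first theorem, start from a finite population that does not depend on $K$. Label its members $1,2,\dots$ and label the children of $u$ by $u1,u2,\dots$. Let $\mathcal N_K(t)$ be the labelled population with its types. Let $F_K^u(t)$ be the fraction of it that descends from $u$, including $u$ itself, with $F_K^u(t)=0$ after extinction. For $\beta\in(0,1)$, put
\[
T_K^\beta:=\inf\{t\geq0: N_K(t)\geq K-K^\beta\}.
\]
If $K<\infty$ and $T_K^\beta=\infty$, the population dies out almost surely, and we set $F_K^u(\infty)=0$.

\begin{theorem}[Growth phase]\label{thm:growth}
The limit $F_\infty^u(\infty):=\lim_{t\to\infty}F_\infty^u(t)$ exists almost surely. The processes $\mathcal N_K$ can be coupled so that $F_K^u(T_K^\beta)\to F_\infty^u(\infty)$ in probability, for every $u$ and every $\beta\in(0,1)$.
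\end{theorem}

At carrying capacity, we consider $X_K(t):=K^{-1}\big(N_K^+(Kt),N_K^-(Kt)\big)$. Define $\alpha:=(\s^+-\va^+)-(\s^--\va^-)$ and, for $w\in[0,1]$,
\begin{align*}
b(w)&:=-\alpha w(1-w)+\theta^+(1-w)-\theta^-w,\\
a(w)&:=w(1-w)\big(\m+\va^+w+\va^-(1-w)\big).
\end{align*}

\begin{theorem}[Frequency process]\label{thm:forward}
Suppose that $X_K(0)\Rightarrow(1-W_0,W_0)$ with $W_0\in[0,1]$. Then $X_K\Rightarrow(1-W,W)$ in the Skorokhod space $\mathbb D([0,\infty),\R^2)$, where $W$ is the unique $[0,1]$-valued strong solution of
\begin{equation}\label{eq:SDE}
\mathrm dW(t)=b(W(t))\dd t+\sqrt{a(W(t))}\dd B(t),\qquad W(0)=W_0.
\end{equation}
If $\alpha\geq0$, $\va^-\geq\va^+$ and $\theta^-=0$, then $\E_w[W(t)^n]=\E_n[w^{A(t)}]$ for all $w,n,t$, where $A$ is the non-explosive Markov chain on $\N_0$ with rates
\begin{equation}\label{eq:dual}
q(n,n+1)=\alpha n+(\va^--\va^+)\binom n2,\qquad q(n,n-1)=\theta^+n+(\m+\va^-)\binom n2.
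\end{equation}
\end{theorem}

\begin{remark}\label{rem:sign}
This is \cite[Theorem 2]{DPK25} without its $(2+\eta)$-moment hypothesis and with one sign corrected. We have
\[
a(w)=cw(1-w)-\gamma w^2(1-w),\qquad c:=\m+\va^-,\quad\gamma:=\va^--\va^+.
\]
The statement in \cite{DPK25} has $\va^+-\va^-$ in place of $\gamma$, in the equation, in the dual and in the condition $\gamma\geq0$. The generator computed in its proof, however, contains the same factor $\m+\va^+w+\va^-(1-w)$ as ours. With the printed sign, the variance would be negative near $w=1$ whenever $\va^+>\m+2\va^-$. Our proof of the duality works for any $\gamma\in[0,c]$, so it also covers the printed equation whenever its variance is non-negative.
\end{remark}

For the last theorem, we assume that the offspring laws are ordered:
\begin{equation}\label{eq:order}
\mu_K^-([i,\infty))\leq\mu_K^+([i,\infty))\quad\text{for all }i\geq1,\qquad \mu_K^+(0)\leq\mu_K^-(0).
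\end{equation}
Fix $T>0$ and take a uniform sample at time $KT$, of a size independent of the population. Let $A_K(t)$ be the number of its potential ancestors just before time $K(T-t)$, as defined in Section~\ref{sec:graph}. If the population is too small to be sampled, define $A_K$ arbitrarily.

\begin{theorem}[Lineage counting process]\label{thm:backward}
Assume \eqref{eq:order}. Then $\va^+=\va^-=:\va$ and $\s^+\geq\s^-$, so that the rates \eqref{eq:dual} of $A$ become
\[
q(n,n+1)=(\s^+-\s^-)n,\qquad q(n,n-1)=\theta^+n+(\m+\va)\binom n2.
\]
If $N_K(0)/K\Rightarrow1$ and the sample size converges in law to $A(0)$, then the law of $A_K$ on $\mathbb D([0,T],\N_0)$ converges to that of $A$ in total variation.
\end{theorem}

In \cite[Theorem 3]{DPK25} the convergence is weak, and the moments of every order $\ell\geq3$ are required to be $o(K^{\ell-2})$.

Throughout, $C$ and the constants in $O(\cdot)$ do not depend on $K$ or on the state of the population.

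\section{The growth phase}\label{sec:growth}

Fix $u$ and $\beta$. The following lemma says that the frequency of a family hardly moves once the population is large. For $K=\infty$, we read $K-K^\beta$ and $T_K^\beta$ as $\infty$.

\begin{lemma}\label{lem:freeze}
There is a constant $C_0$ such that, for all $K\leq\infty$, all $\eps\in(0,1)$ and every attainable state of size $n\geq1$, the process started from that state satisfies
\[
\P\Big(\sup_{t\leq T_K^\beta}|F_K^u(t)-F_K^u(0)|>\eps\Big)\leq C_0\,\eps^{-2}n^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_K$ be the generator of $\mathcal N_K$ and let $f_0:=F_K^u(0)$. Consider any state of size $2\leq n<K-K^\beta$, in which the descendants of $u$ have frequency $f$. There,
\[
\sum_i(i-1)\lambda^\pm(i)=\m\Big(1-\frac nK\Big)+O\Big(\frac1n\Big),\qquad\sum_i(i-1)^2\lambda^\pm(i)=O(1),
\]
and therefore, by \eqref{eq:r},
\[
\sum_ir_i\lambda^\pm(i)=\frac{\m}n\Big(1-\frac nK\Big)+O(n^{-2}),\qquad\sum_ir_i^2\lambda^\pm(i)=O(n^{-2}).
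\]
Mark the descendants of $u$ and apply \eqref{eq:jump}. The leading term above is the same for both types, and the numbers $\chi-f$ sum to zero over the population. Hence the jumps \eqref{eq:jump}, weighted by their rates, have first and second moments $O(1/n)$. The only other change of $f$ is the birth of $u$ itself, which has bounded rate and size at most $1/n$. Thus
\begin{equation}\label{eq:Lf}
\mathcal L_K(f-f_0)^2\leq C/n.
\end{equation}

Next, $1-n/K\geq\frac12n^{\beta-1}$. This is clear for $n\leq K/2$, and otherwise $1-n/K\geq K^{\beta-1}\geq(2n)^{\beta-1}$. Taylor's formula gives $(n+k)^{-\beta}-n^{-\beta}\leq-\beta kn^{-\beta-1}+Ck^2n^{-\beta-2}$ for $k\geq-1$. Consequently
\begin{equation}\label{eq:Ln}
\mathcal L_Kn^{-\beta}\leq-\beta\m\Big(1-\frac nK\Big)n^{-\beta}+Cn^{-\beta-1}\leq-\frac{\beta\m}{4n}
\end{equation}
as soon as $n\geq n_0$, for some $n_0\geq2$ independent of $K$.

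By \eqref{eq:Lf} and \eqref{eq:Ln}, we can choose $C_0\geq n_0^\beta$ so that
\[
\Psi(t):=\big(F_K^u(t)-f_0\big)^2+C_0\big(N_K(t)\vee1\big)^{-\beta},
\]
stopped when $N_K$ is first outside $[n_0,K-K^\beta)$, is a non-negative supermartingale. Since $\Psi\geq1$ when $N_K<n_0$, the stopped process reaches $\eps^2$ on the event in the statement. The maximal inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $h_K(s):=\E[N_K(s)^{-\beta};\,N_K(s)>0]$. By Lemma~\ref{lem:freeze} and the Markov property,
\begin{equation}\label{eq:tail}
\P\Big(T_K^\beta>s,\ \sup_{s\leq t\leq T_K^\beta}|F_K^u(t)-F_K^u(s)|>\eps\Big)\leq C_0\,\eps^{-2}h_K(s).
\end{equation}
A supercritical branching process almost surely dies out or tends to infinity \cite{AN72}, so $h_\infty(s)\to0$ as $s\to\infty$. Thus \eqref{eq:tail} with $K=\infty$ shows that $F_\infty^u(t)$ is almost surely Cauchy.

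As in \cite{Che22}, let $\mathcal N_K$ and $\mathcal N_\infty$ make each transition jointly, at the smaller of their two rates, for as long as they agree. Take the $\mathcal N_K$ conditionally independent given $\mathcal N_\infty$. In a common state of size $n$, the two processes separate at rate at most
\[
n\sum_{\pm}\sum_i|\mu_K^\pm(i)-\mu_\infty^\pm(i)|+\frac{\m n^2+(\theta^++\theta^-)n}K,
\]
which tends to zero uniformly for bounded $n$. Since $\sup_{t\leq s}N_\infty(t)<\infty$, they agree on $[0,s]$ with probability tending to one. In particular, $\P(T_K^\beta>s)\to1$ and $h_K(s)\to h_\infty(s)$. Using \eqref{eq:tail} for both processes, we obtain
\[
\limsup_{K\to\infty}\P\big(|F_K^u(T_K^\beta)-F_\infty^u(\infty)|>2\eps\big)\leq2C_0\,\eps^{-2}h_\infty(s).
\]
Now let $s\to\infty$.
\end{proof}

\section{Interlude: three standard facts}\label{sec:tools}

The first fact is Aldous' criterion \cite{Ald78}. A sequence of $[0,1]$-valued c\`adl\`ag processes $Y_K$ is tight if $Y_K(\sigma_K+h_K)-Y_K(\sigma_K)\to0$ in probability whenever the $\sigma_K$ are uniformly bounded stopping times and $h_K\downarrow0$.

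The second concerns \eqref{eq:SDE}; see \cite[Propositions 5.2.13, 5.3.20, 5.4.6 and Corollary 5.3.23]{KS91}. Write $\mathcal Gf:=bf'+\frac12af''$. A continuous $[0,1]$-valued process $W$ is a weak solution if $f(W(t))-\int_0^t\mathcal Gf(W(s))\dd s$ is a martingale for $f(w)=w$ and $f(w)=w^2$. As $b$ is Lipschitz and $\sqrt a$ is $\frac12$-H\"older, the Yamada--Watanabe theorems give pathwise uniqueness and uniqueness in law, and they turn weak existence into strong existence.

The third is uniqueness for Kolmogorov's backward equation, which we need in the following form.

\begin{lemma}\label{lem:backward}
Let $q(n,k)$, $k\neq n$, be the rates of a non-explosive Markov chain on $\N_0$, and let $q_n:=\sum_{k}q(n,k)<\infty$. If measurable functions $d_n:[0,T]\to[0,1]$ satisfy
\[
d_n(t)\leq\int_0^te^{-q_n(t-s)}\sum_kq(n,k)\,d_k(s)\dd s\qquad\text{for all $n$ and $t$},
\]
then they all vanish.
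\end{lemma}

\begin{proof}
By induction on $\ell$, $d_n(t)$ is at most the probability that the chain started from $n$ makes at least $\ell$ jumps by time $t$. This tends to zero as $\ell\to\infty$.
\end{proof}

\section{The frequency process near carrying capacity}\label{sec:forward}

From now on, time is sped up by the factor $K$, and $\mathcal G_K$ denotes the generator of the accelerated process. Set
\[
Y_K(t):=\frac{N_K(Kt)}K-1,\qquad W_K(t):=\frac{N_K^-(Kt)}{N_K(Kt)},
\]
with $0/0:=0$, so that $X_K=(1+Y_K)(1-W_K,W_K)$. Large families enter only through
\[
\delta_K:=\frac1K+\sum_\pm\sum_i(i-1)^2\Big(1\wedge\frac{|i-1|}K\Big)\mu_K^\pm(i),
\]
which tends to zero by \eqref{eq:UI}.

\begin{lemma}\label{lem:size}
If $Y_K(0)\Rightarrow0$, there are $\eps_K\to0$ such that $\tau_K:=\inf\{t:|Y_K(t)|\geq\eps_K\}$ satisfies $\P(\tau_K\leq T)\to0$ for every $T$.
\end{lemma}

\begin{proof}
Fix a smooth function $V$ on $\R$ that equals $y^4$ for $|y|\leq\frac12$, is non-decreasing in $|y|$, and is constant for $|y|\geq1$. Then
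\[
V(y+h)-V(y)=V'(y)h+\tfrac12V''(y)h^2+O\big(h^2(1\wedge|h|)\big).
\]
In a state $(n^+,n^-)$ of size $n$, the variable $y=n/K-1$ jumps by $(i-1)/K$ at rate $K(n^+\lambda^+(i)+n^-\lambda^-(i))$. For $|y|\leq\frac12$, these jumps, weighted by their rates, have first moment $-\m ny+O(1)$ and second moment $O(1)$. Hence
\[
\mathcal G_KV\leq-2\m Ky^4+Cy^2+C\delta_K\leq\frac{C^2}{8\m K}+C\delta_K=O(\delta_K).
\]
Take $\eps_K:=\big(\E V(Y_K(0))+\delta_K\big)^{1/5}$, which tends to zero since $V$ is bounded. For large $K$, Dynkin's formula gives
\[
\eps_K^4\,\P(\tau_K\leq T)\leq\E V\big(Y_K(T\wedge\tau_K)\big)\leq\E V(Y_K(0))+CT\delta_K\leq(1+CT)\,\eps_K^5.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:generator}
Uniformly over states with $|n/K-1|<\eps_K$, the jumps of $w=n^-/n$, weighted by their rates, have first moment $b(w)+o(1)$, second moment $a(w)+o(1)$ and third absolute moment $o(1)$.
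\end{lemma}

\begin{proof}
By \eqref{eq:jump}, births and deaths change $w$ by $(1-w)r_i$ at rate $Knw\lambda^-(i)$, and by $-wr_i$ at rate $Kn(1-w)\lambda^+(i)$. Put $e_i:=(i-1)^2|r_i|$. By \eqref{eq:r}, we have $\sum_ie_i\lambda^\pm(i)=O(\delta_K)$ and
\[
n^2r_i=n(i-1)-(i-1)^2+O(e_i),\qquad n^2r_i^2=(i-1)^2+O(e_i),\qquad n^2|r_i|^3=O(e_i).
\]
Since $K/n\to1$, the third absolute moment is $O(\delta_K)$. Competition cancels in $\lambda^--\lambda^+=\mu_K^--\mu_K^+$, so the first moment is
\begin{align*}
w(1-w)Kn\sum_ir_i\big(\mu_K^-(i)-\mu_K^+(i)\big)&=w(1-w)\big(K(\m_K^--\m_K^+)+\va^+-\va^-\big)+o(1)\\
&=-\alpha w(1-w)+o(1).
\end{align*}
As $Kn\sum_ir_i^2\lambda^\pm(i)=\m+\va^\pm+o(1)$, the second moment is
\[
w(1-w)^2(\m+\va^-)+w^2(1-w)(\m+\va^+)+o(1)=a(w)+o(1).
\]
Finally, mutations change $w$ by $1/n$ at rate $\theta^+n(1-w)$ and by $-1/n$ at rate $\theta^-nw$. They add $\theta^+(1-w)-\theta^-w$ to the first moment and $O(1/K)$ to the other two.
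\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $\widehat W_K:=W_K(\cdot\wedge\tau_K)$, and let $f(w)$ be $w$ or $w^2$. By Lemma~\ref{lem:generator},
\begin{equation}\label{eq:mart}
f(\widehat W_K(t))-\int_0^{t\wedge\tau_K}\big(\mathcal Gf(\widehat W_K(s))+o(1)\big)\dd s
\end{equation}
is a martingale, where the $o(1)$ is uniform. Using $(x'-x)^2=(x'^2-x^2)-2x(x'-x)$, we deduce that $\E[(\widehat W_K(\sigma+h)-\widehat W_K(\sigma))^2]\leq Ch$ for bounded stopping times $\sigma$. Hence $(\widehat W_K)$ is tight. Its limit points are continuous, because $\E\sum_{t\leq T}|\Delta\widehat W_K(t)|^3\to0$ by Lemma~\ref{lem:generator}. The martingales \eqref{eq:mart} are uniformly bounded on compact time intervals and $\tau_K\to\infty$ in probability, so the martingale property passes to the limit. Thus every limit point solves \eqref{eq:SDE}. By Section~\ref{sec:tools}, this equation has a unique strong solution $W$, and $\widehat W_K\Rightarrow W$. Lemma~\ref{lem:size} now yields $X_K\Rightarrow(1-W,W)$.

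For the duality, recall $c$ and $\gamma$ from Remark~\ref{rem:sign}. Since $0\leq\gamma\leq c$, the chain $A$ has drift at most $\alpha n$ in state $n$. Started from $n$, it therefore reaches $L>n$ by time $t$ with probability at most $ne^{\alpha t}/L$, so it does not explode. Direct differentiation gives $\mathcal Gw^n=\sum_kq(n,k)(w^k-w^n)$. By It\^o's formula, $u_n(t):=\E_w[W(t)^n]$ thus solves
\[
u_n(t)=e^{-q_nt}w^n+\int_0^te^{-q_n(t-s)}\sum_kq(n,k)\,u_k(s)\dd s.
\]
So does $\E_n[w^{A(t)}]$, by conditioning on the first jump. Apply Lemma~\ref{lem:backward} to the absolute value of the difference.
\end{proof}

\section{The genealogy near carrying capacity}\label{sec:backward}

In this section we assume \eqref{eq:order}. Time is still accelerated. The population size is now denoted by $N$, and $n$ is a number of lineages.

\subsection{Coupling the offspring laws}

The atoms $\mu_K^\pm(1)$ do not affect the numbers of individuals, so we may enlarge one of them to make the total masses equal. By \eqref{eq:order}, the two measures are then stochastically ordered. As in \cite{GKP23,DPK25}, there is therefore a finite measure $\nu_K$ on pairs $(i,j)\in\N_0^2$ whose images under $i$ and $i+j$ agree, away from $1$, with $\mu_K^-$ and $\mu_K^+$. Any such measure will do. The pair $(1,0)$ will have no effect and we remove it, after which the mass of $\nu_K$ is bounded in $K$. We have
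\begin{equation}\label{eq:nu}
K\sum_{i,j}j\,\nu_K(i,j)=K(\m_K^+-\m_K^-)\to\s^+-\s^-,\qquad\sum_{i,j}i(i-1)\nu_K(i,j)\to\m+\va^-.
\end{equation}
In particular, $\s^+\geq\s^-$. Moreover, $|\mu_K^+(i)-\mu_K^-(i)|\leq\nu_K(j\geq1)\to0$ for $i\neq1$, and so $\va^+=\va^-$. Finally, uniformly in $N\geq K/2$,
\begin{equation}\label{eq:error}
\sum_{i,j}\rho_N(i,j)\,\nu_K(i,j)\to0,\qquad\text{where}\quad\rho_N(i,j):=(i+j)^2\Big(1\wedge\Big(j+\frac iN\Big)\Big).
\end{equation}
Indeed, the terms with $i+j\leq M$ contribute $O(M^3/K)$ by \eqref{eq:nu}. The others contribute at most $\sum_{i>M}i^2\mu_K^+(i)$, and \eqref{eq:UI} applies.

\subsection{Graphical construction and the ASG}\label{sec:graph}

Each individual $p$ starts an $(i,j)$-event at rate $K\nu_K(i,j)$. Competition adds $(0,0)$-events at rate $\m N$ per individual. At an $(i,j)$-event, distinct \emph{companions} $c_1,\dots,c_j$ are drawn uniformly from the other individuals, and $p$ is replaced by $i$ \emph{blue} children. If $p$ has type $+$, it has $j$ further children, which are \emph{red}. If $p$ has type $-$, the companions themselves are called red. Colours refer to the current event only. The \emph{potential parents} of the individuals present after the event are
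\begin{itemize}
\item $p$, for a blue individual;
\item $p$ and $c_k$, for the $k$-th red individual;
\item the individual itself, in all other cases.
\end{itemize}
If $j\geq N$, no companions are drawn, and all children of $p$ are treated as blue.

In addition, each individual is set to type $-$ at rate $\theta^+$. It then has no potential parent, so its lineage is pruned. It is set to type $+$ at rate $\theta^-$, which leaves the graph unchanged. The resulting population has the dynamics of Section~\ref{sec:model}. The ASG of a sample is obtained by taking potential parents at each event, going back in time.

This is the graph of \cite[Section 6]{DPK25}, with competition and mutation made explicit. There, $p$ has label $1$ and the companions have labels $2,\dots,j+1$ after a uniform shuffle.

\subsection{Convergence}

Fix $n\geq1$; constants may now depend on $n$. Consider a population of $N\geq n+2$ individuals with arbitrary types, and let $U_k$ be the uniform law on its subsets of size $k$.

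\begin{lemma}\label{lem:step}
Perform an $(i,j)$-event with $p$ chosen uniformly, and then sample $n$ individuals uniformly. The set $S$ of their potential parents has law
\[
U_n+\frac{nj}N\,(U_{n+1}-U_n)+\binom n2\frac{i(i-1)}{N^2}\,(U_{n-1}-U_n)+O\Big(\frac{\rho_N(i,j)}{N^2}\Big),
\]
where the error is measured in total variation.
\end{lemma}

\begin{proof}
Put $x:=(i+j)/N$. If $x\geq\frac12$, every term is $O(x^2)$ and $\rho_N(i,j)/N^2\geq x^2/2$, so there is nothing to prove. Let $x<\frac12$, and let $N'$ be the size after the event.

Suppose that $j=0$. Types play no role, so by symmetry $S$ is uniform given its size. This size is $n-(H-1)^+$, where $H$ is the number of blue individuals sampled. For $i\leq1$, the law of $S$ is exactly $U_n$. For $i\geq2$,
\[
\E\binom H2=\binom n2\frac{i(i-1)}{N'(N'-1)}=\binom n2\frac{i(i-1)}{N^2}+O(x^3),\qquad\E\binom H3=O(x^3).
\]
Both $\P(H\geq3)$ and $\E\binom H2-\P(H=2)$ lie between $0$ and $3\,\E\binom H3$. Since $x^3=\rho_N(i,0)/N^2$, the claim follows.

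Suppose that $j\geq1$. The permitted error is now $O(x^2)$, which absorbs the term with $i(i-1)$. Condition on $p$. At most $i+2j$ individuals are coloured or are companions, and the sample contains two or more of them with probability $O(x^2)$. Outside this event, there are three cases. If a blue individual is sampled, then $|S|=n$ and $p\in S$. If a red one is sampled, then $|S|=n+1$ and $p\in S$. Otherwise, $|S|=n$ and $p\notin S$. Since $|N'-N|\leq i+j$, the first two cases have probabilities $ni/N+O(x^2)$ and $nj/N+O(x^2)$, \emph{whatever the type of $p$}. The conditional law of $S$ is invariant under permutations fixing $p$, so it equals
\[
\frac{ni}N\,U_n(\,\cdot\mid p\in S)+\frac{nj}N\,U_{n+1}(\,\cdot\mid p\in S)+(1-nx)\,U_n(\,\cdot\mid p\notin S)+O(x^2).
\]
Averaging over $p$ turns the three conditional laws into $U_n$, $U_{n+1}$ and $U_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
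The \emph{record} of a set of individuals alive at time $t$ is the list $((t_1,n_1),\dots,(t_\ell,n_\ell))$, where $t\geq t_1>\dots>t_\ell$ are the times at which the number of its potential ancestors changes, and $n_k$ is that number just before $t_k$. For a Borel set $\Gamma$ of records, let $\Phi_t^n(\Gamma)$ be the fraction of $n$-subsets of the population at time $t$ whose record lies in $\Gamma$, or $0$ if there are no such subsets. Let $\Gamma_{t,k}$ be the set of records that belong to $\Gamma$ once the entry $(t,k)$ is placed in front.

The process $\Phi^n_t(\Gamma)$ is adapted to the forward filtration of the graphical construction and is constant between events. At an event at time $t$, an $n$-set inherits the record of its set $S$ of potential parents, preceded by $(t,|S|)$ if $|S|\neq n$. The expected jump of $\Phi_t^n(\Gamma)$ can therefore be read off from the law of $S$.

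The $(i,j)$-events have total rate $KN\nu_K(i,j)$, and Lemma~\ref{lem:step} applies to them. For deaths by competition and mutations to $+$, the law of $S$ is exactly $U_n$. Mutations to $-$ have total rate $\theta^+N$ and give the law $U_n+\frac nN(U_{n-1}-U_n)$. Summing with \eqref{eq:nu} and \eqref{eq:error}, we find that, before the time $\tau_K$ of Lemma~\ref{lem:size}, the drift of $\Phi_t^n(\Gamma)$ is
\[
\sum_{k=n\pm1}q(n,k)\,\Phi_t^k(\Gamma_{t,k})-q_n\Phi_t^n(\Gamma)+o(1),
\]
uniformly in $\Gamma$, $t$ and the past. Apply Dynkin's formula to $e^{q_nt}\Phi_t^n(\Gamma)$ up to $t\wedge\tau_K$. Since $0\leq\Phi\leq1$ and $\P(\tau_K\leq T)\to0$, removing $\tau_K$ costs $o(1)$. All records are empty at time $0$, so, uniformly in $\Gamma$ and $t\leq T$,
\begin{equation}\label{eq:renewal}
\E\Phi_t^n(\Gamma)=e^{-q_nt}\1_\Gamma(\varnothing)+\int_0^te^{-q_n(t-s)}\sum_kq(n,k)\,\E\Phi_s^k(\Gamma_{s,k})\dd s+o(1).
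\end{equation}
For $n=0$ this holds trivially.

Let $\pi_t^n$ be the law of the record of the chain $A$, started from $n$ at time $t$ and run backward to time $0$. By conditioning on the first jump, $\pi_t^n(\Gamma)$ satisfies \eqref{eq:renewal} with no error term. Set
\[
d_n(t):=\limsup_{K\to\infty}\,\sup_\Gamma\big|\E\Phi_t^n(\Gamma)-\pi_t^n(\Gamma)\big|.
\]
This is measurable in $t$, since the supremum may be taken over a countable generating algebra. By subtraction and the reverse Fatou lemma, the $d_n$ satisfy the hypothesis of Lemma~\ref{lem:backward}. Hence $d_n(T)=0$.

Up to the event that fewer than $n$ individuals are alive, whose probability vanishes, $\E\Phi_T^n$ is the law of the record of a uniform $n$-sample. The record determines the path of $A_K$, which proves the theorem for a fixed sample size. Random sizes follow by mixing, since convergence in law on $\N_0$ implies convergence in total variation.
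\end{proof}

\begin{remark}
In \cite{DPK25}, the counting process is sent to a cemetery state when one lineage is red and another carries one of the $j$ highest labels. In Lemma~\ref{lem:step}, this has probability $O(j^2/N^2)$, which lies within the error term. The proof therefore covers that convention as well.
\end{remark}

\end{document}
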